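\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[The enhanced area law for the free Dirac operator]{An elementary proof of the enhanced area law for the free Dirac operator in arbitrary dimension}
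\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bollmann and M\"uller on the entanglement entropies of the free Dirac gas. It covers all dimensions, masses, Fermi energies and test functions of the original statement, and it needs only Lipschitz regularity of the spatial region. No form of the Widom--Sobolev formula is assumed, not even the scalar or the one-dimensional one. The logarithmic term is obtained from an integral over wave packets by dominated convergence, and its coefficient from a combinatorial identity for cyclic shifts.
\end{abstract}

\maketitle

\section{Introduction}

A jump in the symbol of a truncated Wiener--Hopf operator produces a term of order $L^{d-1}\log L$ in its Szeg\H{o} asymptotics. This was shown for $d=1$ in \cite{LW,Wi82}. In higher dimensions it was conjectured by Widom \cite{Wi82}, who settled the case of a half-space \cite{Wi90}, and proved by Sobolev \cite{So13,So15}. Gioev and Klich \cite{GK} related the formula to the entanglement entropy of free fermions. Leschke, Sobolev and Spitzer \cite{LSS} made this rigorous by extending the formula to non-smooth test functions, see also \cite{So14,So17}.

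The relativistic gas was treated by Bollmann and M\"uller \cite{BM-Dirac}. For mass $m$ and Fermi energy $E_F$, they found the logarithmic enhancement if $|E_F|>m$, or if $E_F=m=0$ and $d=1$, and an upper bound by the area otherwise. Finer results for $E_F=0$ are contained in \cite{FLS,Bo}. The proof in \cite{BM-Dirac} applies a Widom--Sobolev formula for matrix-valued symbols \cite{BM-Widom}, which in turn builds on Sobolev's memoir and its sequels.

There has been recent progress on the scalar problem. Fournais, Larsen, Seiringer and Solovej \cite{FLSS} proved Widom's formula for polynomial test functions and sets of finite perimeter. We know that manuscript only through the account in \cite[Sect.~1.5]{KL}, so we cannot say how far its method overlaps with ours. Kulikov and Larsen \cite{KL} allow very rough test functions if one of the two sets is a finite union of parallelepipeds. Ma and Zheng \cite{MZ} treat Schr\"odinger operators by means of a microlocal normal form. These results concern scalar projections and do not contain the theorem of \cite{BM-Dirac}.

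In this paper we prove that theorem, restated as Theorem~\ref{main}, from first principles. Let $A$ be the regularised Fermi projection and $P$ the projection onto a region of size $L$. The main observation is that $PA(1-P)$ equals, up to a negligible error, an explicit integral of finite-rank operators. Each of them is built from wave packets of some width $r\in[1,L]$, with momentum on the Fermi surface and position within distance $r$ of the spatial boundary. The integral of their trace norms is $O\big(L^{d-1}\int_1^L\mathrm{d}r/r\big)$, which is already the order of the result. Hence no cancellations have to be tracked, and we may take the limit one wave packet at a time. For this, \emph{strong} convergence of the rescaled operators $P$ and $A$ to half-space operators suffices. The argument needs no pseudo-differential calculus, no spectral analysis of a model operator and no special treatment of corners or of points where the two normals are orthogonal.

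The other ingredients are known in substance, and we include short proofs of them. Passing from polynomials to entropies through Schatten quasi-norms is the scheme of \cite{LSS,So17}. Lemma~\ref{schatten} is a version of estimates in \cite{So14}, \cite[Lemma~4.3]{FLS} and \cite[Lemma~3.8]{BM-Dirac}. Like them, it rests on a multi-scale partition, which we combine with a standard expansion into rank-one operators. Lemmas~\ref{pieces} and~\ref{functions} replace an inequality from \cite{So17}. They keep its dyadic splitting and use the classical Fourier-series bound for functions of unitary operators. The cyclic identity \eqref{cycle} belongs to fluctuation theory, see \cite{Dw}, and identities of this kind were applied to Szeg\H{o} asymptotics for smooth symbols by Kac \cite{Kac} and Widom \cite{Wi60}. Our integral over wave packets is modelled on Calder\'on's reproducing formula. The general idea of flattening the boundaries on many scales is also present in \cite{So13}.

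Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:main} begins with the theorem and then gives its proof.

\section{Notation and preliminaries}\label{sec:prelim}

The letter $C$ denotes constants that are independent of the scaling parameters $L,\lambda,r,\eps$ and of all summation and integration variables. For a bounded scalar- or matrix-valued function $c$ on $\R^d$, we write $\Op(c)$ for the Fourier multiplier with symbol $c$. The operator $f\mapsto\langle v,f\rangle u$ is written $|u\rangle\langle v|$, and $P^\perp:=1-P$ for a projection $P$. For a compact operator $T$ with singular values $s_j(T)$ we put $\|T\|_q^q:=\sum_j s_j(T)^q$.

Beyond basic real and functional analysis we use two textbook facts. The first is the $q$-triangle inequality \cite[Thm.~11.5.9]{BS},
\begin{equation}\label{q-triangle}
 \Big\|\sum_k T_k\Big\|_q^q\le\sum_k\|T_k\|_q^q,\qquad 0<q\le1,
\end{equation}
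which extends from finite sums to strongly convergent series by completeness. The second is the bound \cite[Chap.~VIII, Thm.~1]{St}
\begin{equation}\label{sphere}
 \Big|\int_\Sigma\ee^{\ii\eta\cdot z}f(\eta)\dd S(\eta)\Big|\le C(1+|z|)^{-(d-1)/2},\qquad z\in\R^d,
\end{equation}
for a smooth function $f$ on a sphere $\Sigma\subset\R^d$ with surface measure $\mathrm{d}S$. For $d=1$, surface measure always means counting measure, and \eqref{sphere} is trivial for any finite set $\Sigma$.

\subsection{Admissible domains}

\begin{defn}\label{admissible}
A bounded open set $\Omega\subset\R^d$ is \emph{admissible} if every boundary point lies in an open ball $B$ such that, in suitable Cartesian coordinates $x=(x',x_d)$,
\[
 \Omega\cap B=\{x\in B: x_d>\Psi(x')\}
\]
with a Lipschitz function $\Psi:\R^{d-1}\to\R$. For $d=1$ the variable $x'$ is absent and $\Psi$ is a number.
\end{defn}

The exterior unit normal $\nu(x)$ exists at almost every $x\in\partial\Omega$ by Rademacher's theorem. We put $\Omega_\lambda:=\lambda\Omega$. For $\lambda\ge1$, $0<\eps\le1$ and $z\in\R^d$ we have
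\begin{gather}
 \sum_{k\in\Z^d}\big(1+\dist(k,\partial\Omega_\lambda)\big)^{-d-1}\le C\lambda^{d-1},\label{lattice}\\
 \big|\{x\in\R^d:\dist(x,\partial\Omega)\le\eps\}\big|\le C\eps,\label{tube}\\
 |\Omega_\lambda\setminus(\Omega_\lambda+z)|\le C\lambda^{d-1}\min\{|z|,\lambda\}.\label{shift}
\end{gather}
Indeed, $\partial\Omega$ lies in finitely many bounded pieces of Lipschitz graphs, so $\partial\Omega_\lambda$ can be covered by $C\lambda^{d-1}$ unit balls. This gives \eqref{lattice} and, with $\lambda=1/\eps$, also \eqref{tube}. The set in \eqref{shift} lies in $\Omega_\lambda$ and within distance $|z|$ of $\partial\Omega_\lambda$, so \eqref{shift} follows from \eqref{tube}.

\subsection{The free Dirac operator}\label{sec:dirac}

Let $n_d:=2^{\lfloor(d+1)/2\rfloor}$, and let $\alpha_1,\dots,\alpha_d,\beta$ be anti-commuting Hermitian $n_d\times n_d$-matrices with square $\Id$. The Dirac operator of mass $m\ge0$ in $L^2(\R^d)\otimes\C^{n_d}$ and its symbol are
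\[
 D:=-\ii\sum_{k=1}^d\alpha_k\partial_k+m\beta,\qquad \mathcal D(\xi):=\sum_{k=1}^d\alpha_k\xi_k+m\beta .
\]
The eigenvalues of $\mathcal D(\xi)$ are $\pm E(\xi)$, where $E(\xi):=\sqrt{m^2+|\xi|^2}$. If $E(\xi)\ne0$, the eigenprojection of the negative one is $\Pi(\xi):=\frac12\big(\Id-\mathcal D(\xi)/E(\xi)\big)$, and it has rank $n_d/2$.

Fix $E_F\in\R$, a cut-off parameter $b\ge0$ and a monotone function $\varphi\in C^\infty(\R)$ with $\varphi(t)=0$ for $t\le-|E_F|-1$ and $\varphi(t)=1$ for $t\ge-|E_F|$. As in \cite{BM-Dirac}, the regularised Fermi projection is
\[
 A:=\chi_{E_F}^{(b)}(D),\qquad\text{where}\quad \chi_{E_F}^{(b)}(t):=1_{]-\infty,E_F[}(t)\,\varphi(t+b).
\]
Thus $0\le A\le1$, and $A=\Op(a)$ with the compactly supported symbol
\begin{equation}\label{symbol}
 a(\xi)=\begin{cases}
 \varphi\big(b-E(\xi)\big)\,\Pi(\xi)&\text{if } E(\xi)>|E_F|,\\
 \Id&\text{if } E(\xi)<E_F,\\
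 0&\text{if } E(\xi)<-E_F.
 \end{cases}
\end{equation}
This symbol is smooth outside the set
\[
 \Sigma:=\begin{cases}
 \{\xi:|\xi|=p_F\},\quad p_F:=\sqrt{E_F^2-m^2},&\text{if }|E_F|>m,\\
 \emptyset&\text{if }|E_F|\le m\ne0,\\
 \{0\}&\text{if }E_F=m=0.
 \end{cases}
\]
If $\Sigma\ne\emptyset$, its derivatives of any order $j\ge0$ satisfy
\begin{equation}\label{derivatives}
 |\nabla^ja(\xi)|\le C_j\dist(\xi,\Sigma)^{-j},\qquad\xi\notin\Sigma.
\end{equation}
For $|E_F|>m$ this holds because they are bounded and compactly supported. For $E_F=m=0$ it follows from the homogeneity of $E$ and $\Pi$.

We speak of the \emph{jump case} if $\Sigma$ is non-empty and of dimension $d-1$, that is, if $|E_F|>m$, or if $E_F=m=0$ and $d=1$. Then $\Sigma=\partial\Gamma$, where $\Gamma$ is the ball $\{|\xi|<p_F\}$ or the half-line $]-\infty,0[$, respectively. Let $\omega(\eta)$ be the exterior unit normal of $\Gamma$ at $\eta\in\Sigma$. The symbol $a$ is smooth up to $\Sigma$ from either side. By \eqref{symbol}, its boundary values $(a_{\rm in},a_{\rm out})$ from inside and outside $\Gamma$ are
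\[
 (\Id,\Pi)\ \text{ if }E_F>m,\qquad(0,\Pi)\ \text{ if }E_F<-m,\qquad
 \Big(\frac{\Id+\alpha_1}2,\frac{\Id-\alpha_1}2\Big)\ \text{ if }E_F=m=0.
\]
In each case $a_{\rm in}(\eta)$ and $a_{\rm out}(\eta)$ are \emph{commuting orthogonal projections}. The jump $J:=a_{\rm in}-a_{\rm out}$ is smooth on $\Sigma$ and has constant rank $\mu$, with $\mu=n_d/2$ in the first two cases and $\mu=2$ in the third.

In the jump case, the geometric factor of an admissible domain $\Omega$ is
\begin{equation}\label{Phi}
 \Phi(\Omega,E_F,m):=\begin{cases}
 2\,\#\partial\Omega&\text{if }d=1,\\[1ex]
 \displaystyle\frac1{(2\pi)^{d-1}}\int_{\partial\Omega}\int_{\Sigma}|\nu(x)\cdot\omega(\eta)|\dd S(\eta)\dd S(x)&\text{if }d\ge2.
 \end{cases}
\end{equation}
For $d=1$ we have $\mu\,\#\Sigma=2=n_1$ in all three cases. Hence, in every dimension,
\begin{equation}\label{muPhi}
 \frac{\mu}{(2\pi)^{d-1}}\int_{\partial\Omega}\int_{\Sigma}|\nu(x)\cdot\omega(\eta)|\dd S(\eta)\dd S(x)=\frac{n_d}2\,\Phi(\Omega,E_F,m).
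\end{equation}

\subsection{Test functions and entanglement entropy}

\begin{ass}\label{test}
There are $\gamma\in\,]0,1[$ and a finite set $X\subset\R$ such that $h\in C(\R)\cap C^2(\R\setminus X)$ and
\[
 \Big|\frac{\mathrm d^k}{\mathrm dt^k}\big[h(t)-h(x)\big]\Big|\le C|t-x|^{\gamma-k},\qquad k=0,1,2,
\]
for every $x\in X$ and all $t\ne x$ in a neighbourhood of $x$.
\end{ass}

The main examples are the R\'enyi functions $h_\alpha(t)=(1-\alpha)^{-1}\log[t^\alpha+(1-t)^\alpha]$, $\alpha>0$, and their limit as $\alpha\to1$, all extended by zero outside $[0,1]$. For a H\"older continuous function $h$ on $[0,1]$ we define
\begin{equation}\label{frakA}
 \mathfrak A(h):=\frac1{(2\pi)^2}\int_0^1\Big(\frac{h(t)-h(0)}t+\frac{h(t)-h(1)}{1-t}\Big)\dd t.
\end{equation}
This functional vanishes on constants, and on the monomials $t^N$, $N\ge1$, it takes the values
\begin{equation}\label{harmonic}
 \mathfrak A(t^N)=-\frac1{(2\pi)^2}\sum_{j=1}^{N-1}\frac1j .
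\end{equation}

\begin{lem}\label{pieces}
Let $h$ satisfy Assumption~\ref{test} and let $0<q<\gamma$. Then there are functions $f_j\in C^2(\R)$, supported in intervals of length $2\delta_j$, such that
\begin{equation}\label{summable}
 \sum_j\delta_j^{2-q}\|f_j''\|_\infty<\infty,
\end{equation}
$h=\sum_jf_j$ uniformly on $[0,1]$, and $\mathfrak A(h)=\sum_j\mathfrak A(f_j)$.
\end{lem}

\begin{proof}
Take $\theta\in C_c^\infty(]-1,1[)$ with $\theta=1$ on $[-\frac12,\frac12]$, and a large $\ell_0\in\N$. For $x\in X$ and $\ell\ge\ell_0$ put
\[
 f_{x,\ell}(t):=\big[h(t)-h(x)\big]\big[\theta\big(2^\ell(t-x)\big)-\theta\big(2^{\ell+1}(t-x)\big)\big].
\]
This function is supported where $2^{-\ell-2}\le|t-x|\le2^{-\ell}$, and $\|f_{x,\ell}''\|_\infty\le C2^{\ell(2-\gamma)}$. It therefore contributes at most $C2^{-\ell(\gamma-q)}$ to \eqref{summable}. The remainder $h-\sum_{x,\ell}f_{x,\ell}$ is constant near each point of $X$ and hence belongs to $C^2(\R)$. We multiply it by a smooth cut-off equal to $1$ on $[0,1]$ and add it to the list.

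Each $f_j$ obeys $\|f_j\|_\infty\le\delta_j^2\|f_j''\|_\infty$ and $\|f_j'\|_\infty\le\delta_j\|f_j''\|_\infty$, so that $|f_j(s)-f_j(t)|\le2\delta_j^{2-q}\|f_j''\|_\infty|s-t|^q$. Thus the series converges in the H\"older norm of exponent $q$, with respect to which $\mathfrak A$ is continuous.
\end{proof}

\section{Main theorem and its proof}\label{sec:main}

We write $\one_\Omega$ for multiplication by the indicator function of $\Omega$.

\begin{thm}[{cf.\ \cite[Thm.~3.1]{BM-Dirac}}]\label{main}
Let $d\in\N$, $m\ge0$, $E_F\in\R$, $b\ge0$ and $A=\chi_{E_F}^{(b)}(D)$. Let $\Lambda\subset\Lambda'\subset\R^d$ be admissible domains with $\dist(\Lambda,\partial\Lambda')>0$, and let $h$ satisfy Assumption~\ref{test} and $h(0)=0$. Then, as $L\to\infty$,
\begin{multline}\label{statement}
 \frac1{n_d}\tr\Big[h\big(\one_{\Lambda_L}A\one_{\Lambda_L}\big)+h\big(\one_{\Lambda'_L\setminus\Lambda_L}A\one_{\Lambda'_L\setminus\Lambda_L}\big)-h\big(\one_{\Lambda'_L}A\one_{\Lambda'_L}\big)\Big]\\
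 =W(h,\Lambda,E_F,m)\,L^{d-1}\log L+o(L^{d-1}\log L),
\end{multline}
with the following coefficient, which does not depend on $b$, $\Lambda'$ or $n_d$.
\begin{enumerate}
\item[\upshape(a)] If $|E_F|>m$, then, with $\Phi$ from \eqref{Phi},
\begin{equation}\label{W}
 W(h,\Lambda,E_F,m)=\frac{\Phi(\Lambda,E_F,m)}{(2\pi)^2}\int_0^1\frac{h(t)-h(1)t}{t(1-t)}\dd t.
\end{equation}
\item[\upshape(b)] If $|E_F|\le m\ne0$, then $W(h,\Lambda,E_F,m)=0$ and the left-hand side of \eqref{statement} is $O(L^{d-1})$.
\item[\upshape(c)] If $E_F=m=0$, then \eqref{W} holds for $d=1$, and the conclusion of {\upshape(b)} holds for $d\ge2$.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{BM-Dirac} the Lipschitz boundaries of $\Lambda$ and $\Lambda'$ are also required to be piece-wise $C^1$. Apart from this hypothesis, which we do not need, the two statements agree.
\end{rem}

The proof works with one admissible domain $\Omega$ at a time. For $L\ge2$ we put
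\[
 P:=\one_{\Omega_L},\qquad A^\circ:=PAP+P^\perp AP^\perp,\qquad
 \Delta_L(h,\Omega):=\tr\big[P\big(h(A^\circ)-h(A)\big)P\big].
\]
Both $A$ and $A^\circ$ have their spectrum in $[0,1]$. In Section~\ref{sec:bounds} we show that $\Delta_L$ is well defined and bound it, which is all that is needed outside the jump case. Section~\ref{sec:half} contains an exact computation for half-spaces. From it we derive the asymptotics of $\Delta_L$ for monomials in Section~\ref{sec:jump}. In Section~\ref{sec:proof} we pass to general $h$ and combine the three domains.

\subsection{Upper bounds in all cases}\label{sec:bounds}

\begin{lem}\label{schatten}
For every $q\in\,]0,1]$ there is a constant $C$ such that, for all $L\ge2$,
\[
 \|PAP^\perp\|_q^q\le C\begin{cases}L^{d-1}\log L&\text{in the jump case},\\ L^{d-1}&\text{otherwise}.\end{cases}
\]
\end{lem}

\begin{proof}
\emph{Step 1: a single cube.} Let $c$ be a bounded symbol supported in $[-1,1]^d$, and let $\lambda\ge1$. We claim that
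\begin{equation}\label{cube}
 \|\one_{\Omega_\lambda}\Op(c)\one_{\Omega_\lambda}^\perp\|_q^q\le C\lambda^{d-1}\qquad\text{if $c$ is smooth or if $\lambda\le2$.}
\end{equation}
Here $C$ depends on $c$ only through bounds on finitely many derivatives in the first case, and only through a bound on $\|c\|_\infty$ in the second.

By \eqref{q-triangle} we may treat the matrix entries separately, so let $c$ be scalar. Fix $\rho\in C_c^\infty(]-\pi,\pi[^d)$ with $\rho=1$ on $[-1,1]^d$. For $f\in L^2(\R^d)$, expand $c\hat f$ in a Fourier series on $[-\pi,\pi]^d$ and multiply by $\rho$. This yields the strongly convergent series
\[
 \Op(c)=\sum_{k\in\Z^d}|u(\cdot-k)\rangle\langle v(\cdot-k)|,\qquad\hat u:=(2\pi)^{-d/2}\rho,\quad\hat v:=(2\pi)^{-d/2}\,\overline c .
\]
In view of \eqref{q-triangle} and \eqref{lattice}, it suffices to show that
\[
 \|\one_{\Omega_\lambda}u(\cdot-k)\|\;\|\one_{\Omega_\lambda}^\perp v(\cdot-k)\|\le C\big(1+\dist(k,\partial\Omega_\lambda)\big)^{-(d+1)/q}.
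\]
Both factors are bounded. If $k\notin\Omega_\lambda$, the first has the required decay because $u$ is a Schwartz function. If $k\in\Omega_\lambda$ and $c$ is smooth, the same applies to the second. If $k\in\Omega_\lambda$ and $\lambda\le2$, the distance is bounded and no decay is needed. This proves \eqref{cube}.

\emph{Step 2: dyadic decomposition.} Choose $\psi\in C_c^\infty(]-1,1[^d)$ with $\sum_{k\in\Z^d}\psi(\cdot-k)=1$, and put $\psi_{\ell,k}(\xi):=\psi(2^\ell\xi-k)$. By a modulation and a dilation, $P\Op\big(c(2^\ell\cdot-k)\big)P^\perp$ is unitarily equivalent to the operator in \eqref{cube} with $\lambda=2^{-\ell}L$. If $\Sigma=\emptyset$, the lemma thus follows from the finite decomposition $a=\sum_k\psi_{0,k}a$.

If $\Sigma\ne\emptyset$, let $\zeta_\ell$, $\ell\ge0$, be the sum of those $\psi_{\ell,k}$ for which $\dist(2^{-\ell}k,\Sigma)\le2\sqrt d\,2^{-\ell}$. Then $\zeta_\ell=1$ within distance $\sqrt d\,2^{-\ell}$ of $\Sigma$, and $\zeta_\ell=0$ beyond distance $3\sqrt d\,2^{-\ell}$. With $\zeta_{-1}:=1$ and $M:=\lfloor\log_2L\rfloor$ we have
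\[
 a=\sum_{\ell=0}^M\sum_k\psi_{\ell,k}(\zeta_{\ell-1}-\zeta_\ell)a+\sum_k\psi_{M,k}\zeta_Ma .
\]
At level $\ell$ there are at most $C2^{\ell\dim\Sigma}$ non-zero terms, each of the form $c(2^\ell\xi-k)$ with $c$ supported in $[-1,1]^d$. In the double sum, the derivatives of $c$ are bounded uniformly in $\ell$ and $k$ by \eqref{derivatives}. In the last sum, $c$ is uniformly bounded and $\lambda=2^{-M}L\le2$. So \eqref{cube} applies to every term, and
\[
 \|PAP^\perp\|_q^q\le C\sum_{\ell=0}^M2^{\ell\dim\Sigma}\,(2^{-\ell}L)^{d-1}.
\]
The sum equals $(M+1)L^{d-1}$ if $\dim\Sigma=d-1$ and is at most $2L^{d-1}$ otherwise.
\end{proof}

\begin{lem}\label{functions}
Let $0<q\le1$, let $Y,Z$ be bounded self-adjoint operators with $\|Y-Z\|_q<\infty$, and let $f\in C^2(\R)$ be supported in an interval of length $2\delta$. Then, with an absolute constant $C$,
\[
 \|f(Y)-f(Z)\|_1\le C\delta^{2-q}\|f''\|_\infty\|Y-Z\|_q^q .
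\]
\end{lem}

\begin{proof}
After a translation and a dilation the interval is $[-1,1]$. Let $\kappa(t):=(t-\ii)/(t+\ii)$. The function $f\circ\kappa^{-1}$ on the unit circle vanishes near $1$, and its $C^2$-norm is at most $C\|f''\|_\infty$. By the Cauchy--Schwarz inequality and Parseval's identity, $f=\sum_{k\in\Z}c_k\kappa^k$ with $\sum_k|kc_k|\le C\|f''\|_\infty$. The operators $\kappa(Y)$ and $\kappa(Z)$ are unitary, and
\[
 \kappa(Y)-\kappa(Z)=2\ii\,(Y+\ii)^{-1}(Y-Z)(Z+\ii)^{-1}.
\]
Hence the $j$-th singular value of this difference is at most $2\min\{1,s_j(Y-Z)\}\le2s_j(Y-Z)^q$. Telescoping gives $\|\kappa(Y)^k-\kappa(Z)^k\|_1\le2|k|\,\|Y-Z\|_q^q$, and we sum over $k$.
\end{proof}

Since $A-A^\circ=PAP^\perp+P^\perp AP$, we obtain for $f$ as in Lemma~\ref{functions}
\begin{equation}\label{apriori}
 |\Delta_L(f,\Omega)|\le\|f(A^\circ)-f(A)\|_1\le C\delta^{2-q}\|f''\|_\infty\|PAP^\perp\|_q^q .
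\end{equation}
Now let $h=\sum_jf_j$ and $q$ be as in Lemma~\ref{pieces}. Summing \eqref{apriori} shows that $h(A^\circ)-h(A)$ is trace class and that
\begin{equation}\label{apriori-h}
 \Delta_L(h,\Omega)=\sum_j\Delta_L(f_j,\Omega),\qquad|\Delta_L(h,\Omega)|\le C\|PAP^\perp\|_q^q .
\end{equation}

\subsection{The case of two half-spaces}\label{sec:half}

From now on, $g$ is a fixed real, radial, smooth function on $\R^d$ with support in the open unit ball and $\int g^2=1$. For unit vectors $\nu,\omega\in\R^d$ and $s\in\R$ we put
\[
 H_s:=\one_{\{x:\,\nu\cdot x<s\}},\qquad Q_\omega:=\Op\big(1_{\{\xi:\,\omega\cdot\xi<0\}}\big),\qquad\partial_\omega:=\omega\cdot\nabla .
\]

\begin{lem}\label{half}
For every $j\in\N$ we have, in $L^2(\R^d)$,
\[
 \ii\int_\R\big\langle g,H_s^\perp(Q_\omega H_s)^j\,\partial_\omega g\big\rangle\dd s=\frac{|\nu\cdot\omega|}{2\pi j}.
\]
\end{lem}

\begin{proof}
First let $j=1$. On each line parallel to $\omega$, the operator $Q_\omega$ acts as the one-dimensional multiplier $1_{]-\infty,0[}$, whose convolution kernel equals $(2\pi\ii\tau)^{-1}$ for $\tau\ne0$. The set of $s$ with $\nu\cdot(x-\tau\omega)<s\le\nu\cdot x$ has length $(\tau\,\nu\cdot\omega)_+$, where $t_+:=\max\{t,0\}$. So the left-hand side is the absolutely convergent integral
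\[
 \frac1{2\pi}\int_{\R^d}g(x)\int_\R\frac{(\tau\,\nu\cdot\omega)_+}{\tau}\,(\partial_\omega g)(x-\tau\omega)\dd\tau\dd x .
\]
For either sign of $\nu\cdot\omega$ the inner integral equals $|\nu\cdot\omega|\,g(x)$. This settles the case $j=1$.

For general $j$, extend real numbers $t_1,\dots,t_j$ to a $j$-periodic sequence and put $\sigma_0:=0$, $\sigma_k:=t_1+\dots+t_k$. Then
\begin{equation}\label{cycle}
 \sum_{\ell=0}^{j-1}\Big(\min_{\ell<k\le\ell+j}(\sigma_k-\sigma_\ell)\Big)_+=(\sigma_j)_+ .
\end{equation}
Indeed, $\sigma_{\ell+j}=\sigma_\ell+\sigma_j$, so both sides vanish if $\sigma_j\le0$. If $\sigma_j>0$, put $\sigma_\ell^*:=\min_{k\ge\ell}\sigma_k$. The $\ell$-th term is then $(\sigma^*_{\ell+1}-\sigma_\ell)_+=\sigma^*_{\ell+1}-\sigma^*_\ell$, and the sum telescopes to $\sigma^*_j-\sigma^*_0=\sigma_j$.

Let $Q$ be convolution with a Schwartz function $w$, and take $t_k:=\nu\cdot z_k$. Carrying out the $s$-integration as before, we find
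\begin{multline*}
 \int_\R\big\langle g,H_s^\perp(QH_s)^j\partial_\omega g\big\rangle\dd s\\
 =\int_{\R^{d(j+1)}}\Big(\min_{1\le k\le j}\sigma_k\Big)_+\,g(x)\,w(z_1)\cdots w(z_j)\,(\partial_\omega g)(x-z_1-\dots-z_j)\dd z_1\cdots\mathrm dz_j\dd x .
\end{multline*}
Apart from its first factor, the integrand is invariant under cyclic shifts of $z_1,\dots,z_j$. Averaging over these shifts replaces the first factor by $(\sigma_j)_+/j$, according to \eqref{cycle}. The factor $(\sigma_j)_+$ is the one that arises from $H_s^\perp Q^jH_s$. Therefore
\[
 \int_\R\big\langle g,H_s^\perp(QH_s)^j\partial_\omega g\big\rangle\dd s=\frac1j\int_\R\big\langle g,H_s^\perp Q^jH_s\,\partial_\omega g\big\rangle\dd s .
\]
Both integrands vanish for $|s|\ge1$. We approximate the symbol of $Q_\omega$ pointwise by $C_c^\infty$-functions with values in $[0,1]$. The corresponding operators $Q$ converge strongly, so the identity extends to $Q=Q_\omega$ by dominated convergence. As $Q_\omega^j=Q_\omega$, the lemma follows from the case $j=1$.
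\end{proof}

\subsection{The jump case for monomials}\label{sec:jump}

In this subsection we assume the jump case. For $y\in\R^d$, $\eta\in\Sigma$ and $r\ge1$ we define a unitary operator and a finite-rank operator on $L^2(\R^d)\otimes\C^{n_d}$ by
\[
 (U_{y,\eta,r}f)(x):=r^{-d/2}\,\ee^{\ii\eta\cdot x}f\Big(\frac{x-y}r\Big),\qquad T_\eta:=\ii\,|\partial_{\omega(\eta)}g\rangle\langle g|\otimes J(\eta).
\]
The integral over wave packets described in the introduction is
\begin{equation}\label{V}
 V_L:=\frac1{(2\pi)^d}\int_1^L\!\int_\Sigma\int_{\R^d}P\,U_{y,\eta,r}T_\eta U_{y,\eta,r}^*\,P^\perp\dd y\dd S(\eta)\,\frac{\mathrm dr}{r^2}.
\end{equation}
The integrand is continuous in trace norm and vanishes if $\dist(y,\partial\Omega_L)>r$. Hence the integral converges in trace norm.

\begin{lem}\label{packets}
For all $L\ge2$ we have $\|PAP^\perp-V_L\|_2^2\le CL^{d-1}$.
\end{lem}

\begin{proof}
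The convolution kernel of $A$ is the bounded function $K(z)=(2\pi)^{-d}\int\ee^{\ii\xi\cdot z}a(\xi)\dd\xi$. The divergence theorem, applied on both sides of $\Sigma$, gives
\[
 \ii zK(z)=\frac1{(2\pi)^d}\int_\Sigma\ee^{\ii\eta\cdot z}\,\omega(\eta)J(\eta)\dd S(\eta)-\frac1{(2\pi)^d}\int_{\R^d\setminus\Sigma}\ee^{\ii\xi\cdot z}\,\nabla a(\xi)\dd\xi .
\]
We take the scalar product with $-\ii z/|z|^2$ and obtain $K=K_0+K_1$, where
\[
 K_0(z):=\frac{-\ii}{(2\pi)^d}\int_\Sigma\ee^{\ii\eta\cdot z}\,\frac{z\cdot\omega(\eta)}{|z|^2}\,J(\eta)\dd S(\eta).
\]
Let $|\cdot|$ denote the Hilbert--Schmidt norm on matrices. By \eqref{sphere} and Plancherel's theorem,
\begin{equation}\label{kernels}
 |K_0(z)|\le C|z|^{-1}(1+|z|)^{-(d-1)/2},\qquad\int_{\R^d}|z|^2|K_1(z)|^2\dd z<\infty .
\end{equation}

Next we compute the kernel of $V_L$. The function $G(z):=\int g(z+y)g(y)\dd y$ is smooth and radial, vanishes for $|z|\ge2$ and satisfies $|1-G(z)|\le C\min\{1,|z|\}$. The integral over $y$ of the kernel of $U_{y,\eta,r}T_\eta U^*_{y,\eta,r}$ at the point $(x,x-z)$ equals
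\[
 \ii\,\ee^{\ii\eta\cdot z}\,(\partial_{\omega(\eta)}G)(z/r)\,J(\eta).
\]
Since $\nabla G(z)$ is parallel to $z$, we have
\[
 \frac1{r^2}(\partial_\omega G)(z/r)=-\frac{z\cdot\omega}{|z|^2}\,\frac{\partial}{\partial r}G(z/r).
\]
Integrating over $r$ and $\eta$, we conclude that $V_L=P\tilde AP^\perp$, where $\tilde A$ is convolution with
\[
 \tilde K(z):=K_0(z)\big[G(z/L)-G(z)\big].
\]

For $|z|\le2$, the difference $K-\tilde K$ is bounded uniformly in $L$. For $|z|>2$ it equals $K_1(z)+K_0(z)[1-G(z/L)]$. Hence \eqref{shift} and \eqref{kernels} give
\begin{align*}
 \|PAP^\perp-V_L\|_2^2&=\int_{\R^d}|K(z)-\tilde K(z)|^2\,|\Omega_L\setminus(\Omega_L+z)|\dd z\\
 &\le CL^{d-1}\Big(1+\int_{\R^d}\frac{L\min\{1,|z|/L\}^3}{|z|^{d+1}}\dd z\Big).
\end{align*}
The last integral is finite and, by scaling, independent of $L$.
\end{proof}

\begin{lem}\label{monomials}
For every monomial $h(t)=t^N$, $N\ge0$, we have
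\begin{equation}\label{limit}
 \lim_{L\to\infty}\frac{\Delta_L(h,\Omega)}{L^{d-1}\log L}=\frac{n_d}2\,\Phi(\Omega,E_F,m)\,\mathfrak A(h).
\end{equation}
\end{lem}

\begin{proof}
Both sides vanish for $N\le1$, so let $N\ge2$.

\emph{Step 1: inserting the wave packets.} We start from the telescoping identity
\[
 PA^NP-(PAP)^N=\sum_{j=1}^{N-1}(PA)^jP^\perp A^{N-j}P .
\]
The operator $PAP^\perp$ is trace class by Lemma~\ref{schatten}, so cyclicity of the trace gives
\[
 -\Delta_L(h,\Omega)=\tr\big[PAP^\perp R(P,A)\big],\qquad R(P,A):=\sum_{j=1}^{N-1}P^\perp A^{N-j}P(AP)^{j-1}.
\]
We have $\|P^\perp A^kP\|_2\le\|[A^k,P]\|_2\le k\|[A,P]\|_2$ and $\|[A,P]\|_2^2=2\|PAP^\perp\|_2^2\le2\|PAP^\perp\|_1$. Thus $\|R(P,A)\|_2^2\le CL^{d-1}\log L$ by Lemma~\ref{schatten}. Lemma~\ref{packets} and the Cauchy--Schwarz inequality now yield
\begin{equation}\label{replace}
 -\Delta_L(h,\Omega)=\tr\big[V_LR(P,A)\big]+O\big(L^{d-1}\sqrt{\log L}\big).
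\end{equation}

In \eqref{V} we substitute $y=Lx$ and write $\eps:=r/L$. With $U=U_{Lx,\eta,r}$ we have
\[
 U^*PU=\one_{(\Omega-x)/\eps},\qquad U^*AU=A_{\eta,r}:=\Op\big(a(\eta+\cdot/r)\big).
\]
Since $R(P,A)=P^\perp R(P,A)P$, it follows that
\[
 \tr\big[PUT_\eta U^*P^\perp R(P,A)\big]=\tr\big[T_\eta\,R\big(\one_{(\Omega-x)/\eps},A_{\eta,r}\big)\big]=:F_{\eps,r}(x,\eta).
\]
This defines $F_{\eps,r}$ for all $0<\eps\le1\le r$. It is bounded uniformly in all variables, because both arguments of $R$ are contractions. It vanishes if $\dist(x,\partial\Omega)>\eps$, because $g$ is supported in the unit ball. By \eqref{tube}, the quantity
\[
 I(\eps,r):=\frac1\eps\int_\Sigma\int_{\R^d}F_{\eps,r}(x,\eta)\dd x\dd S(\eta)
\]
is therefore bounded for $0<\eps\le1\le r$. Substituting $r=L^t$, we arrive at
\begin{equation}\label{log}
 \tr\big[V_LR(P,A)\big]=\frac{L^{d-1}}{(2\pi)^d}\int_1^LI(r/L,r)\,\frac{\mathrm dr}r=\frac{L^{d-1}\log L}{(2\pi)^d}\int_0^1I(L^{t-1},L^t)\dd t .
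\end{equation}

\emph{Step 2: the limit of $I$.} We claim that, as $\eps\to0$ and $r\to\infty$ in any manner,
\begin{equation}\label{blowup}
 I(\eps,r)\longrightarrow\int_\Sigma\int_{\partial\Omega}\int_\R\tr\big[T_\eta\,R(H_s,A_\eta)\big]\dd s\dd S(x_0)\dd S(\eta).
\end{equation}
Here $H_s$ is formed with $\nu=\nu(x_0)$, and
\[
 A_\eta:=Q_{\omega(\eta)}\otimes a_{\rm in}(\eta)+Q_{-\omega(\eta)}\otimes a_{\rm out}(\eta).
\]
The symbol of $A_{\eta,r}$ converges to that of $A_\eta$ at every $\xi$ with $\omega(\eta)\cdot\xi\ne0$. Hence $A_{\eta,r}\to A_\eta$ strongly.

By a finite partition of unity near $\partial\Omega$, it suffices to prove \eqref{blowup} with a factor $\vartheta(x)$ inserted on the left and $\vartheta(x_0)$ on the right, where $\vartheta$ is continuous and compactly supported in a ball $B$ from Definition~\ref{admissible}. Substitute $x=(x',\Psi(x')+\eps\tau)$, so that $\eps^{-1}\mathrm dx=\mathrm dx'\dd\tau$. A point $x+\eps z\in B$ lies in $\Omega$ if and only if
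\begin{equation}\label{graph}
 \frac{\Psi(x'+\eps z')-\Psi(x')}\eps-z_d<\tau .
\end{equation}
For $|z|<1$ the modulus of the left-hand side is at most $1+\operatorname{Lip}\Psi$. So, for small $\eps$, the bounded integrand $\vartheta F_{\eps,r}$ vanishes unless $|\tau|\le1+\operatorname{Lip}\Psi$ and $x'$ lies in a fixed bounded set. By dominated convergence we only need its limit almost everywhere.

Put $x_0:=(x',\Psi(x'))$. Then $\vartheta(x)\to\vartheta(x_0)$, so we may assume that $x_0\in B$, and also that $\Psi$ is differentiable at $x'$. By \eqref{graph}, the indicator function of $(\Omega-x)/\eps$ converges almost everywhere to that of
\[
 \{z:\nabla\Psi(x')\cdot z'-z_d<\tau\}=\{z:\nu(x_0)\cdot z<s\},\qquad s:=\frac{\tau}{\sqrt{1+|\nabla\Psi(x')|^2}} .
\]
Thus $\one_{(\Omega-x)/\eps}\to H_s$ strongly. Products of strongly convergent contractions converge strongly, and $T_\eta$ has finite rank. Therefore $F_{\eps,r}(x,\eta)\to\tr[T_\eta R(H_s,A_\eta)]$. As $\mathrm dx'\dd\tau=\mathrm dS(x_0)\dd s$, this proves \eqref{blowup}.

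\emph{Step 3: the coefficient.} Fix $\eta$ and $x_0$, and choose an orthonormal basis of $\C^{n_d}$ that diagonalises both projections $a_{\rm in}(\eta)$ and $a_{\rm out}(\eta)$. The trace in \eqref{blowup} splits into $n_d$ scalar traces. Components with $J(\eta)=0$ do not contribute. On each of the other $\mu$ components we have $J(\eta)=\pm1$ and, with the same sign,
\[
 A_\eta=Q_{\pm\omega},\qquad T_\eta=\ii\,|\partial_{\pm\omega}g\rangle\langle g|,\qquad R(H_s,A_\eta)=\sum_{j=1}^{N-1}H_s^\perp(Q_{\pm\omega}H_s)^j .
\]
Lemma~\ref{half} therefore gives
\[
 \int_\R\tr\big[T_\eta\,R(H_s,A_\eta)\big]\dd s=\mu\,\frac{|\nu(x_0)\cdot\omega(\eta)|}{2\pi}\sum_{j=1}^{N-1}\frac1j .
\]
By \eqref{muPhi} and \eqref{harmonic}, this means that $(2\pi)^{-d}I(\eps,r)\to-\frac{n_d}2\Phi(\Omega,E_F,m)\,\mathfrak A(h)$. For each $t\in\,]0,1[$ we have $L^{t-1}\to0$ and $L^t\to\infty$. Dominated convergence in \eqref{log}, together with \eqref{replace}, proves the lemma.
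\end{proof}

\subsection{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $h(0)=0$, we have $Ph(A^\circ)P=h(PAP)$. For the same reason, $Ph(A)P$ is the product of the Hilbert--Schmidt operators $P\Op(h(a))$ and $\Op(1_{\supp a})P$, and Plancherel's theorem gives its trace. Hence $h(PAP)$ is trace class, with
\[
 \tr h(PAP)=\frac{L^d|\Omega|}{(2\pi)^d}\int_{\R^d}\tr_{\C^{n_d}}h\big(a(\xi)\big)\dd\xi+\Delta_L(h,\Omega).
\]
The set $\Lambda'':=\Lambda'\setminus\overline\Lambda$ is admissible and differs from $\Lambda'\setminus\Lambda$ by a null set. Its boundary is the disjoint union of $\partial\Lambda$ and $\partial\Lambda'$. The volume terms cancel, so the left-hand side of \eqref{statement} equals
\begin{equation}\label{three}
 \frac1{n_d}\big[\Delta_L(h,\Lambda)+\Delta_L(h,\Lambda'')-\Delta_L(h,\Lambda')\big].
\end{equation}
Outside the jump case this is $O(L^{d-1})$ by \eqref{apriori-h} and Lemma~\ref{schatten}. This proves (b), and (c) for $d\ge2$.

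In the jump case, fix $q\in\,]0,\gamma[$. By \eqref{apriori} and Lemma~\ref{schatten},
\begin{equation}\label{uniform}
 \sup_{L\ge2}\frac{|\Delta_L(f,\Omega)|}{L^{d-1}\log L}\le C\delta^{2-q}\|f''\|_\infty
\end{equation}
for every $f\in C^2(\R)$ supported in an interval of length $2\delta$. Only the values of $f$ on $[0,1]$ enter the left-hand side. Multiplying by a fixed cut-off, we see that it is at most $C\|f\|_{C^2([-1,2])}$ for every $f\in C^2(\R)$. The functional $\mathfrak A$ obeys the same bound, and polynomials are dense in $C^2([-1,2])$. Thus \eqref{limit} extends from monomials to all of $C^2(\R)$, and in particular to the pieces $f_j$ of $h$ from Lemma~\ref{pieces}. By \eqref{summable} and \eqref{uniform} we may take the limit term by term in the series in \eqref{apriori-h}. So \eqref{limit} holds for $h$.

Finally, $\Phi(\Lambda'',E_F,m)=\Phi(\Lambda,E_F,m)+\Phi(\Lambda',E_F,m)$. Hence \eqref{three}, divided by $L^{d-1}\log L$, converges to $\Phi(\Lambda,E_F,m)\,\mathfrak A(h)$. By \eqref{frakA} and $h(0)=0$, this is the coefficient \eqref{W}. This proves (a), and (c) for $d=1$.
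\end{proof}

\end{document}
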